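# Discreteness of transmission eigenvalues from one coercive form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sylvester proved that interior transmission eigenvalues are discrete, have finite multiplicity and depend continuously on the contrast, under a sign condition imposed only near the boundary. We give a short proof. At a large positive value of the spectral parameter, the problem is equivalent to one coercive variational equation, and its solution operator is visibly compact. The proof covers complex bounded contrasts on arbitrary bounded open sets, treats both signs at once, and needs slightly weaker hypotheses than the original.

## 1. The theorem and its earlier proofs

Let $D\subset\mathbb R^d$ be a bounded open set, with no regularity assumed. Functions are complex valued, $\Delta$ acts on distributions, and pointwise inequalities hold almost everywhere. We write $\langle f,g\rangle=\int_D f\bar g$, and $\|\cdot\|$ is the norm of $L^2=L^2(D)$. "Near $\partial D$" means outside some compact subset of $D$.

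Give $L^2_\Delta=\{v\in L^2:\Delta v\in L^2\}$ the norm $(\|v\|^2+\|\Delta v\|^2)^{1/2}$, and let $H^2_0$ be the closure of $C_c^\infty(D)$ in this space. Put
$$
X=H_0^2\oplus L^2_\Delta\quad\subset\quad Y=H_0^2\oplus L^2\quad\subset\quad H=L^2\oplus L^2 .
$$

Let $m\in L^\infty(D)$ be the contrast, and let $n=1+m$. The interior transmission problem is
$$
\Delta W+k^2nW=0,\qquad \Delta V+k^2V=0,\qquad W-V\in H^2_0 .
$$
The substitution $u=W-V$, $v=k^2V$, $\mu=-k^2$ turns it into $A_m(u,v)=\mu(u,v)$, where
$$
A_m(u,v)=\big(n^{-1}(\Delta u+mv),\ \Delta v\big)
$$
is an operator in $H$ with domain $X$. This is the operator $I_m^{-1}B$ of Sylvester [10].

**Theorem 1.** *Let $m\in L^\infty(D)$ satisfy $\operatorname{Re}(1+m)\ge\delta>0$ in $D$. Suppose that, for some $\zeta\in\mathbb C$ and $c>0$,*
$$
\min_{0\le t\le1}\operatorname{Re}\big[\zeta\,(m+t|m|^2)\big]\ge c\qquad\text{near }\partial D. \tag{C}
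$$
*Then the following hold.*

1. *The spectrum of $A_m$ has no accumulation point in $\mathbb C$. It consists of eigenvalues with finite-dimensional generalized eigenspaces.*
2. *Generalized eigenspaces of distinct eigenvalues are linearly independent.*
3. *The eigenvalues and generalized eigenspaces depend continuously on $m\in L^\infty(D)$, in the following sense. If a rectifiable curve $\gamma$ avoids the spectrum of $A_m$, then it avoids the spectrum of $A_p$ for $\|p-m\|_\infty$ small, and*
$$
P_\gamma(p)=\frac1{2\pi i}\int_\gamma(\mu-A_p)^{-1}\,d\mu
\quad\text{satisfies}\quad
\|P_\gamma(p)-P_\gamma(m)\|_{H\to X}\le C\|p-m\|_\infty .
$$
*If $\gamma$ is a positively oriented Jordan curve, $P_\gamma(p)$ projects onto the sum of the generalized eigenspaces of the enclosed eigenvalues. The dimension of this sum is constant for $p$ near $m$.*

Sylvester's main theorem [10, Theorem 2 and Proposition 5, arXiv numbering] assumes $m\in L^\infty(D)$, $\operatorname{Re}(1+m)\ge\delta$, and one of the following conditions, with $m_*>0$. Each implies (C).

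* **(a)** $\operatorname{Re}(e^{i\theta}m)>m_*$ near $\partial D$, where $|\theta|<\pi/2$. Take $\zeta=e^{i\theta}$. The expression in (C) is $\operatorname{Re}(e^{i\theta}m)+t|m|^2\cos\theta\ge m_*$.
* **(b)** $m$ is real in $D$, and $m\le-m_*$ near $\partial D$. Take $\zeta=-1$. The expression in (C) is $|m|(1+tm)\ge m_*\delta$.

Thus Theorem 1 contains his theorem. His continuity statement is in the weaker norm of operators $H\to Y$.

### Earlier work

For contrasts of one sign throughout $D$, discreteness is due to Colton, Kirsch and Päivärinta [3] and to Rynne and Sleeman [9].

Sylvester [10] needs the sign only near $\partial D$. He proves a chain of a priori estimates for an auxiliary problem, the Born approximation, and gets existence from the adjoint. He then analyses the four blocks of its resolvent and develops a Fredholm theory for "upper triangular compact" operators. He passes to the true problem by a cokernel argument in case (a) and a kernel argument in case (b).

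The simplest proof I know is Kirsch's [5], written for real contrasts; see also the monograph [1]. It dispenses with upper triangular operators but keeps the overall plan. Its steps are an interior decay estimate, an inf–sup condition for an auxiliary form, a compact perturbation argument, and a separate proof of injectivity for the true problem. The 2026 survey [2] still refers to Kirsch and Sylvester for the proof.

Robbiano [8] treats smooth complex contrasts on smooth domains by semiclassical pseudodifferential calculus. Nguyen and Nguyen [7] treat real coefficients, including anisotropic ones and contrasts that degenerate at the boundary, by multiplier and Fourier methods. These longer papers contain further results that are not reproved here.

### What is new

We solve the true problem directly, by applying the Lax–Milgram lemma to one explicit form. Its coercivity comes from the identity (5) and the inequality (6) below, and its solution gives existence, uniqueness and compactness together. The proof needs no auxiliary transmission problem, inf–sup argument, separate injectivity proof for the system, or distinction between signs. Condition (C) also admits contrasts not covered by (a) or (b); see Section 4.

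Several ingredients are borrowed. The use of a large positive parameter to concentrate solutions near $\partial D$ is Sylvester's, and (5) extends a computation he makes for null vectors of the adjoint. The choice of $Y$ as the space in which to seek compactness follows Robbiano [8] and Kirsch [5]. Projecting a Lippmann–Schwinger equation onto a space of solutions goes back to [3]. Coercivity at imaginary wave numbers is familiar from the factorization method [6].

## 2. Standard tools

We use the following textbook results.

* **Lax–Milgram.** Let $a$ be a bounded sesquilinear form on a Hilbert space $Z$, with $|a(z,z)|\ge c_0\|z\|^2$ for some $c_0>0$. Every bounded antilinear functional $\ell$ on $Z$ equals $a(z,\cdot)$ for exactly one $z$, and $\|z\|\le\|\ell\|/c_0$.
* **Rellich.** The inclusion $H^1_0(D)\subset L^2$ is compact for every bounded open $D$. Hence so is $H^2_0\subset L^2$, because $\|\nabla u\|^2\le\|u\|\,\|\Delta u\|$ on $C_c^\infty(D)$.
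* **Riesz–Schauder** [4, III.6.7]. If $K$ is compact, then $I-sK$ is invertible whenever it is injective, $(I-sK)^{-1}$ is meromorphic in $s\in\mathbb C$, and $\bigcup_j\ker(I-sK)^j$ is finite dimensional for every $s$.
* **Riesz projections.** At a pole of the resolvent of a closed operator, the range of the Riesz projection is the generalized eigenspace [11, VIII.8]. Two projections at distance less than $1$ have the same rank [4, I.4.6].

We also need two consequences of the identity $\langle-\Delta u,u\rangle=\|\nabla u\|^2$ for $u\in H^1_0\cap L^2_\Delta$. Let $\lambda>0$. First, for $\sigma=n$ or $\sigma=\bar n$ we have $\operatorname{Re}\langle(\lambda\sigma-\Delta)u,u\rangle\ge\lambda\delta\|u\|^2$, so
$$
\lambda\delta\|u\|\le\|(\Delta-\lambda\sigma)u\|\qquad(u\in H^1_0\cap L^2_\Delta). \tag{1}
$$

Second, let $G$ be the Dirichlet Green operator: for $h\in L^2$, the function $Gh\in H^1_0$ solves $(\lambda-\Delta)Gh=h$. By Rellich's theorem $G$ is compact on $L^2$. Since $\langle Gh,h\rangle=\|\nabla Gh\|^2+\lambda\|Gh\|^2$, we have $\lambda\|Gh\|\le\|h\|$ and
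$$
0\le\langle\lambda Gh,h\rangle\le\|h\|^2. \tag{2}
$$

## 3. Proof of Theorem 1

The contrast is bounded, and (C) holds outside a compact set. So we can choose $0\le\chi\in C_c^\infty(D)$, large on that set, such that
$$
\operatorname{Re}\big[\zeta(m+t|m|^2)\big]\ge c-\chi\qquad\text{in all of }D,\quad 0\le t\le1. \tag{3}
$$
Fix any $\lambda>\|\Delta\chi\|_\infty/(c\delta)$, and define
$$
Z=\{z\in L^2:\Delta z=\lambda\bar n z\},\qquad
Jz=z+\lambda G(\bar mz),\qquad
a(z,y)=\langle mJz,y\rangle .
$$
Then $Z$ is a closed subspace of $L^2$, and $J$ and $a$ are bounded on $L^2$. The operator $J$ is chosen so that
$$
(\Delta-\lambda)Jz=(\Delta-\lambda\bar n)z\qquad(z\in L^2). \tag{4}
$$

### Step 1. The form $a$ is coercive on $Z$

Let $z\in Z$. By (2) with $h=\bar mz$, there is a number $t\in[0,1]$, depending on $z$, such that
$$
a(z,z)=\int_D m|z|^2+\langle\lambda G(\bar mz),\bar mz\rangle=\int_D\big(m+t|m|^2\big)|z|^2. \tag{5}
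$$

Smooth functions satisfy $\Delta|w|^2\ge2\operatorname{Re}(\bar w\Delta w)$. Integrate this against $\chi$, with $w$ a mollification of $z$. The mollifications of $z$ and $\Delta z$ converge in $L^2(\operatorname{supp}\chi)$, so in the limit
$$
\int_D|z|^2\Delta\chi\ \ge\ 2\operatorname{Re}\int_D\chi\,\bar z\Delta z\ \ge\ 2\lambda\delta\int_D\chi|z|^2. \tag{6}
$$
By the choice of $\lambda$, this gives $\int_D\chi|z|^2\le\frac c2\|z\|^2$. Now (3) and (5) yield
$$
|\zeta|\,|a(z,z)|\ \ge\ \operatorname{Re}\big[\zeta a(z,z)\big]\ \ge\ \int_D(c-\chi)|z|^2\ \ge\ \frac c2\|z\|^2 .
$$

### Step 2. The operator $A_m-\lambda$ is invertible

Given $(f,g)\in H$, we must find $u\in H^2_0$ and $v\in L^2$ such that
$$
(\Delta-\lambda n)u=nf-mv,\qquad(\Delta-\lambda)v=g. \tag{7}
$$
The second equation automatically puts $v$ in $L^2_\Delta$.

*The first equation.* The operator $\Delta-\lambda n:H^2_0\to L^2$ is bounded below, by (1) and the inequality $\|\Delta u\|\le\|(\Delta-\lambda n)u\|+\lambda\|n\|_\infty\|u\|$. Its range is therefore closed. Since $C_c^\infty(D)$ is dense in $H^2_0$, the orthogonal complement of the range is $Z$. Hence, for a given $v$, the first equation is solvable exactly when $nf-mv\perp Z$. The solution is then unique, and $\|u\|_{H^2_0}\le C\|nf-mv\|$.

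*The second equation.* If $Jz=0$, then $z=-\lambda G(\bar mz)\in H^1_0\cap L^2_\Delta$, so $z=0$ by (4) and (1). As $J-I$ is compact, $J$ is invertible on $L^2$. Thus every $v\in L^2$ can be written uniquely as
$$
v=Jz-Gg,\qquad z\in L^2 .
$$
By (4), the second equation holds exactly when $z\in Z$.

Together, these show that the solutions of (7) correspond one to one to the solutions of
$$
z\in Z,\qquad a(z,y)=\langle nf+mGg,\,y\rangle\quad\text{for all }y\in Z .
$$
By Step 1 and Lax–Milgram there is exactly one such $z$, and $\|z\|\le C(\|f\|+\|Gg\|)$. The same bound follows for $\|v\|$, and then for $\|u\|_{H^2_0}$. So $A_m-\lambda:X\to H$ is bijective, and its inverse $R$ satisfies
$$
\|R(f,g)\|_Y\le C\big(\|f\|+\|Gg\|\big). \tag{8}
$$
In particular $R$ is bounded on $H$, so $A_m$ is closed.

### Step 3. The spectral conclusions

A bounded sequence $(f_j,g_j)$ in $Y=H^2_0\oplus L^2$ has a subsequence along which $f_j$ and $Gg_j$ converge in $L^2$. By (8), the restriction $K=R|_Y:Y\to Y$ is therefore **compact**. The rest is the usual theory of operators with compact resolvent.

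*Assertion 1.* Write $\mu=\lambda+s$. For $h\in H$,
$$
x\in X,\ \ (A_m-\mu)x=h\quad\Longleftrightarrow\quad x\in Y,\ \ (I-sK)x=Rh, \tag{9}
$$
because both sides say that $x=R(h+sx)$. If $I-sK$ is not injective, then $\mu$ is an eigenvalue. Otherwise $\mu$ is in the resolvent set, and
$$
(A_m-\mu)^{-1}=(I-sK)^{-1}R .
$$
By Riesz–Schauder, the resolvent is meromorphic on $\mathbb C$ and the eigenvalues have no finite accumulation point.

Moreover, $\ker(A_m-\mu)^j\subset\ker(I-sK)^j$ by induction on $j$. Indeed, if $h=(A_m-\mu)x$ lies in $\ker(I-sK)^{j-1}$, then (9) gives $(I-sK)^jx=K(I-sK)^{j-1}h=0$. So the generalized eigenspaces are finite dimensional.

*Assertion 2.* A finite sum of generalized eigenspaces is a finite-dimensional invariant subspace of $A_m$. Independence is then the corresponding fact for matrices.

*Assertion 3.* The space $X$ does not depend on the contrast. Since $|1+m|\ge\delta$, the formula for $A_p$ gives
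$$
\varepsilon:=\|A_p-A_m\|_{X\to H}\le C\|p-m\|_\infty\qquad\text{when }\|p-m\|_\infty\le\delta/2 .
$$
For $\mu\in\gamma$, the map $\mu-A_m:X\to H$ is a bounded bijection, hence an isomorphism. Inversion is continuous and $\gamma$ is compact, so $\Gamma=\max_{\mu\in\gamma}\|(\mu-A_m)^{-1}\|_{H\to X}$ is finite. If $\varepsilon\Gamma\le\frac12$, the Neumann series shows that $\mu-A_p$ is invertible on $\gamma$, with
$$
\|(\mu-A_p)^{-1}-(\mu-A_m)^{-1}\|_{H\to X}\le2\Gamma^2\varepsilon .
$$
Integrating over $\gamma$ gives the estimate for $P_\gamma$.

Finally, every $p$ close enough to $m$ satisfies the hypotheses of the theorem with $\delta/2$ and $c/2$, so $A_p$ is also closed with meromorphic resolvent. The statements about the range and rank of $P_\gamma(p)$ now follow from the two facts on Riesz projections in Section 2. ∎

## 4. Complements

Sylvester's companion theorem on the Born approximation [10, Theorem 3] was not needed above. It follows from the same proof.

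**Theorem 2.** *Let $m\in L^\infty(D)$, and suppose that $\operatorname{Re}(\zeta m)\ge c>0$ near $\partial D$ for some $\zeta\in\mathbb C$. Then the conclusions of Theorem 1 hold for the operator $B_m(u,v)=(\Delta u+mv,\Delta v)$ with domain $X$.*

*Proof.* In Sections 2 and 3, replace $n$ and $\delta$ by $1$, and replace $J$ by the identity. Then $A_m$ becomes $B_m$, (4) is trivial, and (5) becomes $a(z,z)=\int_Dm|z|^2$. So (3) is needed only for $t=0$, where the hypothesis provides it. The rest is unchanged. ∎

**Further contrasts covered by Theorem 1.** The verification of (a) also works for $\theta=\pm\pi/2$. The verification of (b) needs $m$ to be real only near $\partial D$.

Absorption up to the boundary is allowed in the negative case as well. Suppose $m=\alpha+i\beta$, with $\alpha\le-m_*$ and $0\le\beta\le M$ near $\partial D$. For $\zeta=-1-iM$ and $0\le t\le1$,
$$
\operatorname{Re}\big[\zeta(m+t|m|^2)\big]\ \ge\ -\alpha(1+\alpha)+\beta(M-\beta)\ \ge\ m_*\delta\qquad\text{near }\partial D .
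$$
So (C) holds, however $\beta$ vanishes or oscillates.
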